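\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
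\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Smooth images of cubic hypersurfaces are projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth projective varieties onto which a smooth complex cubic hypersurface of dimension at least four can be mapped. This solves the Remmert--Van de Ven problem in degree three. Degree one is due to Lazarsfeld and degree two to Paranjape and Srinivas.

We begin with an arbitrary complete intersection of index at least three, and show that a non-trivial map onto a smooth variety of positive dimension strictly raises the least degree of a free rational curve. Next we use twisted Hodge numbers to control maps onto quadrics. Lastly we carry the embedding theorem of Fulton and Hansen over to the image and apply it to a cone of minimal rational curves.

The outcome is that, apart from a point and the cubic itself, the only smooth image of a cubic is projective space. For an intersection of two quadrics of dimension $n\geq 5$ the only further possibilities are its $n+3$ double covers of a quadric.
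\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Results}

Every projective variety is a finite cover of projective space, and one expects that the simplest varieties cover hardly any other manifold.

\begin{definition}
A smooth image of a smooth projective variety $X$ is a surjective morphism $f:X\to Y$ onto a smooth projective variety of positive dimension. It is non-trivial if $f$ is not an isomorphism.
\end{definition}

R. Remmert and A. Van de Ven asked for the smooth images of projective space. For hypersurfaces of degree one and two their problem is answered by the following results of R. Lazarsfeld and of K. Paranjape and V. Srinivas:

\begin{theorem*}\cite{La84}
If $f:\PP^n\to Y$ is a smooth image, then $Y\cong\PP^n$.
\end{theorem*}

\begin{theorem*}\cite{PS}
If $f:Q^n\to Y$ is a non-trivial smooth image of a smooth quadric of dimension $n\geq3$, then $Y\cong\PP^n$.
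\end{theorem*}

Quadrics were also treated by K. Cho and E. Sato \cite{CS94}. J.-M. Hwang and N. Mok \cite{HM} extended both theorems to all rational homogeneous spaces of Picard number one.

Hypersurfaces of degree at least three are not homogeneous, and much less is known about them. E. Amerik \cite{Am98} studied whether a general hypersurface has non-trivial smooth images other than projective space. In dimension three one can work through the classification of Fano threefolds. In this way C. Schuhmann \cite{Sch} showed that a cubic threefold does not map onto a quadric, A. Iliev and C. Schuhmann \cite{IS} excluded targets of index one, and further cases are treated in \cite{Am04}. In higher dimensions there is no list of targets to go through. For certain prescribed targets there are bounds on the degree of $f$, for instance for quadrics \cite{Am06} and for Fano manifolds of large index \cite{SZ}.

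We solve the problem for all smooth cubics of dimension at least four, with no assumption on the target.

\begin{theorem*}
Let $X\subset\PP^{n+1}$ be a smooth cubic hypersurface with $n\geq4$ and let $f:X\to Y$ be a non-trivial smooth image. Then $Y\cong\PP^n$.
\end{theorem*}

The proof also covers the other complete intersections of index $n-1$, where additional images do occur.

\begin{theorem*}
Let $X\subset\PP^{n+2}$ be a smooth complete intersection of two quadrics with $n\geq5$ and let $f:X\to Y$ be a non-trivial smooth image. Then either $Y\cong\PP^n$, or $Y\cong Q^n$ and $f$ is the projection from the vertex of one of the $n+3$ singular quadrics containing $X$.
\end{theorem*}

In higher degrees we do not obtain a classification, but we prove an inequality. T. Peternell asked whether the index can decrease under a finite morphism between Fano manifolds of Picard number one, see \cite{IS}. We answer the version of this question in which the source is a complete intersection and the index of $Y$ is replaced by its length $l(Y)$, the least anticanonical degree of a free rational curve. Length and index agree for varieties covered by lines.

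\begin{theorem*}
Let $X$ be a smooth Fano complete intersection of index $i_X\geq3$, other than a projective space, and let $f:X\to Y$ be a non-trivial smooth image. Then $l(Y)>i_X$.
\end{theorem*}

\subsection{Proof strategy}

Our starting point is the method of \cite{La84}, which has two steps:
\begin{enumerate}
\item Lift a rational curve on $Y$ to $X$, and use the positivity of $T_X$ to bound the number of trivial summands of $T_Y$ along the curve.
\item Recognize $Y$ from the rational curves through a general point.
\end{enumerate}
For a cubic $\bigwedge^2T_X$ is globally generated, and step (1) allows at most two trivial summands. The use of exterior powers of the tangent bundle in such arguments goes back at least to \cite{CS95}. This bound leaves three difficulties.

The first is that two trivial summands do occur, namely along the lines of $X$ itself. In \S\ref{section rigidity} we show that they occur only if $f$ is an isomorphism. In the extremal case a fixed linear space is tangent to $X$ along the lifted curve. We differentiate this condition in a covering family, much as in the classical proof that general Gauss fibres are linear \cite{GH}, and find that the curve is a line. The argument works for every splitting type, which is needed in the next step.

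The second difficulty is to recognize $Y$ as a quadric when $l(Y)=n$. Such a characterization is stated by Y. Miyaoka \cite{Mi}. T. Dedieu and A. H\"oring \cite{DH} point out a gap in the proof and establish the version in which all rational curves have degree at least $n$. We cannot check that hypothesis, because step (1) says nothing about curves inside the branch locus. A related characterization by differential geometric methods is given in \cite{Hw13}. In \S\ref{section cones} we argue directly instead. We show that the cone swept out by minimal rational curves through a general point maps to $Y$ without ramification. After base change to $X$ the theorem of Fulton and Hansen \cite{FH} shows that it is embedded, and the Lefschetz theorem then determines the index of $Y$.

The third is to decide whether $X$ maps onto a quadric at all. Twisted Hodge groups of $Y$ inject into those of $X$, a fact that T. Kawakami and B. Totaro \cite{KT} use to bound degrees of morphisms. The quadric has a non-zero group $\HH^1(\Omega^{n-1}(n-2))$, and on a cubic the corresponding groups are pieces of the Jacobian ring. In \S\ref{section Hodge} we see that this leaves only maps given by quadratic forms. Those are excluded by the argument which \cite{Sch} uses in dimension three.

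\section*{Notation}

We work over $\CC$, and $Q^n$ denotes a smooth quadric of dimension $n$. A very general point is a point outside a countable union of proper closed subsets.

Throughout, $V$ is a vector space of dimension $n+c+1$ with $n\geq 3$ and $c\geq1$, and $\PP(V)$ is its space of lines. The variety $X\subset\PP(V)$ is a smooth $n$-dimensional Fano complete intersection, cut out by forms $F_1,\dots,F_c$ of degrees $d_i\geq2$. We put
$$q_X:=\sum_{i=1}^c(d_i-1)\quad\text{and}\quad i_X:=n+1-q_X.$$
Thus $\Pic(X)=\Z\cdot\OO_X(1)$ and $\omega_X\cong\OO_X(-i_X)$.

We write $\varpi:\widehat X\to X$ for the projection from the punctured affine cone $\widehat X\subset V\setminus\{0\}$. The tangent spaces $\widehat T_x\subset V$ of $\widehat X$ form a vector bundle $\widehat T$ on $X$, which sits in exact sequences
\begin{gather}
0\to\widehat T\to V\otimes\OO_X\xrightarrow{dF}\bigoplus_{i=1}^c\OO_X(d_i-1)\to0,\label{normal sequence}\\
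0\to\OO_X(-1)\to\widehat T\to T_X(-1)\to0.\label{Euler sequence}
\end{gather}
For a smooth image $f:X\to Y$ we denote the ramification divisor by $R$ and the branch locus by $B=f(R)$.

\section{Preliminaries: Smooth Images and Rational Curves}

The standard facts on rational curves used here can be found in \cite[Chapter II]{Ko} and \cite[\S1]{Hw01}.

\begin{lemma}\label{lemma basic}
Let $f:X\to Y$ be a smooth image. Then $f$ is finite and flat, and $Y$ is a simply connected Fano manifold with $\Pic(Y)=\HH^2(Y,\Z)\cong\Z$. If $R=0$, then $f$ is an isomorphism.
\begin{proof}
The pullback of an ample line bundle is nef and not numerically trivial, so it is ample. Hence $f$ is finite, and it is flat because both varieties are smooth. Pullback is injective on numerical classes, so $Y$ has Picard number one. As $-f^*K_Y=-K_X+R$ is ample, $Y$ is Fano. A Fano manifold is simply connected, and its Picard group is torsion free and equal to $\HH^2(Y,\Z)$. If $R=0$, then $f$ is a connected \'etale cover of $Y$ and therefore an isomorphism.
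\end{proof}
\end{lemma}

\begin{definition}
Let $Y$ be a Fano manifold of dimension $n$. A rational curve on $Y$ is a morphism $u:\PP^1\to Y$ which is birational onto its image. Its degree is $\deg u:=\deg u^*T_Y$.

The curve is free if $u^*T_Y$ is globally generated. In that case its corank $q(u)$ is the number of trivial summands of $u^*T_Y$. It is standard if
$$u^*T_Y\cong\OO(2)\oplus\OO(1)^{\oplus n-1-q(u)}\oplus\OO^{\oplus q(u)}.$$
The length $l(Y)$ is the least degree of a free rational curve.
\end{definition}

\begin{lemma}\label{lemma degree}
A free rational curve satisfies $\deg u\geq n+1-q(u)$, with equality if and only if it is standard.
\begin{proof}
The bundle $u^*T_Y$ has $n-q(u)$ summands of positive degree. One of them has degree at least two, since $du:\OO(2)\to u^*T_Y$ is non-zero.
\end{proof}
\end{lemma}

\begin{definition}
A covering family of corank $q$ is a dominant morphism $\mu:S\times\PP^1\to Y$, with $S$ smooth and irreducible, such that every $\mu_s:=\mu(s,\cdot)$ is a free rational curve of corank $q$.
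\end{definition}

A covering family is not required to contain all deformations of its members.

\begin{lemma}\label{lemma very general}
Every rational curve through a very general point of $Y$ is a member of a covering family. In particular it is free and has degree at least $l(Y)$.
\begin{proof}
The rational curves form an open subset of $\Hom(\PP^1,Y)$. Write it as a countable union of smooth irreducible locally closed subsets $S$, on each of which the splitting type of $u^*T_Y$ is constant. A very general point avoids the images of all evaluation maps $\mu:S\times\PP^1\to Y$ that are not dominant. If $\mu$ is dominant, then $d\mu$ is surjective at some point $(s,t)$. So $\mu_s^*T_Y$ is generated by global sections at $t$, and $\mu_s$ is free. All other members have the same splitting type.
\end{proof}
\end{lemma}

\begin{proposition}[{\cite[II.2, II.3]{Ko}, \cite[\S1]{Hw01}}]\label{proposition minimal}
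Let $M\subset\Hom(\PP^1,Y)$ be the scheme of free rational curves of degree $l(Y)$. It is smooth and quasi-projective, and the evaluation $M\times\PP^1\to Y$ is smooth. For very general $y\in Y$ the scheme $M_y:=\{u\in M\mid u(0)=y\}$ is non-empty, and it is a principal $\Aut(\PP^1,0)$-bundle over a smooth projective scheme $\K_y$ of pure dimension $l(Y)-2$. If $u\in M_y$ is an immersion with normal bundle $N_u$, then $T_{[u]}\K_y$ is the space of sections of $N_u$ vanishing at $0$.
\end{proposition}

We will identify $Y$ by means of the following two results.

\begin{theorem}\label{theorem characterizations}
Let $Y$ be a Fano manifold of dimension $n$.
\begin{enumerate}
\item\cite{CMSB} If every rational curve through a very general point has degree at least $n+1$, then $Y\cong\PP^n$.
\item\cite{KO} If $-K_Y=nH$ for an ample divisor $H$, then $Y\cong Q^n$.
\end{enumerate}
\end{theorem}

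\begin{theorem}[{\cite{FH}, see also \cite[Theorem 3.4.1]{La04}}]\label{theorem FH}
Let $Z$ be an irreducible projective variety and $\phi:Z\to\PP^N$ an unramified morphism. If $2\dim Z>N$, then $\phi$ is a closed embedding.
\end{theorem}

\section{Covering families of maximal corank force an isomorphism}\label{section rigidity}

In this section $f:X\to Y$ is a smooth image. We bound the corank of a covering family on $Y$ by $q_X$ and then study the case of equality.

\subsection{Bounding the Corank}

\begin{construction}\label{construction G}
Let $u$ be a free rational curve of corank $q$ which is not contained in $B$. Denote the maximal trivial quotient of $u^*T_Y$ by
$$\alpha:u^*T_Y\to A\otimes\OO_{\PP^1},\qquad\dim A=q.$$
Let $C$ be a connected component of $X\times_Y\PP^1$, with its finite projections $v:C\to X$ and $g:C\to\PP^1$, and put $\OO_C(1):=v^*\OO_X(1)$. The map $g$ is flat and generically \'etale. So $C$ is reduced, and none of its irreducible components is mapped into $R$.

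Combining \eqref{Euler sequence}, $df$ and $\alpha$ gives a map
$$\beta:v^*\widehat T\to v^*T_X(-1)\to(g^*u^*T_Y)(-1)\to A\otimes\OO_C(-1),$$
which is surjective outside $v^{-1}(R)$. The pushout of \eqref{normal sequence} along $\beta$ is an exact sequence of vector bundles
\begin{equation}\label{sequence G}
0\to A\otimes\OO_C(-1)\to\G\to\bigoplus_{i=1}^c\OO_C(d_i-1)\to0
\end{equation}
together with a map $\gamma:V\otimes\OO_C\to\G$. On each fibre $\gamma$ has the same kernel as $\beta$, and $\gamma$ is surjective exactly where $\beta$ is.
\end{construction}

\begin{lemma}\label{lemma bound}
In Construction~\ref{construction G} we have $q\leq q_X$. If $q=q_X$, then there is a subspace $P\subset V$ of codimension $q+c$ which is the kernel of $\beta$ at every point of $C$.
\begin{proof}
By \eqref{sequence G} the bundle $\G$ has rank $q+c$ and determinant $\OO_C(q_X-q)$. As $\gamma$ is generically surjective, the map
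$$\textstyle\bigwedge^{q+c}\gamma:\bigwedge^{q+c}V\to\HH^0\left(C,\OO_C(q_X-q)\right)$$
is non-zero. Since $C$ is reduced and $\OO_C(1)$ is ample, this gives $q\leq q_X$.

If $q=q_X$, then the target is $\HH^0(C,\OO_C)=\CC$. So the maximal minors of $\gamma$ are constant and not all zero. Hence $\gamma$ is surjective everywhere, and its kernel has constant Pl\"ucker coordinates.
\end{proof}
\end{lemma}

\begin{remark}\label{remark P}
For $x\in\widehat X$ lying over $v(C)$ we have $x\in P\subset\widehat T_x$. In other words $\PP(P)$ contains $v(C)$ and is tangent to $X$ along it.
\end{remark}

\subsection{The Case of Equality}

We now fix a covering family $\mu:S\times\PP^1\to Y$ of corank $q=q_X$ and carry out Construction~\ref{construction G} for all its members at once.

\begin{construction}\label{construction family}
After shrinking $S$ no curve $\mu_s$ is contained in $B$, and $d\mu$ is surjective at a general point of each $\{s\}\times\PP^1$. The morphism $X\times_Y(S\times\PP^1)\to S$ is proper and flat with reduced fibres, so the finite part of its Stein factorization is \'etale. Replacing $S$ by a connected component of this \'etale cover, we obtain an open and closed subscheme
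$$\C\subset X\times_Y(S\times\PP^1)$$
whose fibres $C_s$ over $S$ are non-empty and connected. Let $A_s$ and $P_s$ be the spaces attached to $C_s$ by Construction~\ref{construction G} and Lemma~\ref{lemma bound}. Let $\PP(L_s)$ be the linear span of the image of $C_s$ in $\PP(V)$, so that $L_s\subset P_s$. After shrinking $S$ once more the $L_s$ form a subbundle of $V\otimes\OO_S$.

Finally we put
$$\Omega:=\left\{(x,s,t)\in\widehat X\times S\times\PP^1\;\middle|\;([x],s,t)\in\C,\ [x]\notin R,\ d\mu\text{ is surjective at }(s,t)\right\}.$$
As $f$ is \'etale outside $R$, both projections $\Omega\to S$ and $\Omega\to\widehat X$ are smooth. The fibre $\Omega_s$ is the punctured cone over a dense open subset of $C_s$. In particular the vectors $x$ occurring in $\Omega_s$ span $L_s$.
\end{construction}

For a point $(x,s,t)\in\Omega$ we trivialize $\OO(-1)$ by $x$. Then the fibre of $\beta$ becomes
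$$\beta_x=\alpha\circ df\circ d\varpi:\widehat T_x\to A_s,\qquad\ker\beta_x=P_s.$$

\begin{lemma}\label{lemma tangent}
For every $s\in S$ there is a surjective linear map $a:T_sS\to A_s$ with the following property. If a tangent vector to $\Omega$ at a point $(x,s,t)$ has images $w\in\widehat T_x$ and $\sigma\in T_sS$, then
$$\beta_x(w)=a(\sigma).$$
In particular $w\in P_s$ if and only if $a(\sigma)=0$.
\begin{proof}
A vector $\sigma\in T_sS$ defines a global section $d\mu(\sigma)$ of $\mu_s^*T_Y$. We set
$$a(\sigma):=\alpha\left(d\mu(\sigma)\right)\in\HH^0\left(\PP^1,A_s\otimes\OO_{\PP^1}\right)=A_s.$$
The composition $\alpha\circ d\mu_s$ vanishes, because $T_{\PP^1}$ has positive degree. Since $d\mu$ is surjective at some point of $\{s\}\times\PP^1$, it follows that $a$ is surjective. Let $\theta\in T_t\PP^1$ be the third component of the given tangent vector. Then
\begin{align*}
\beta_x(w)&=\alpha\left(df(d\varpi(w))\right)&&\text{definition of }\beta_x\\
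&=\alpha\left(d\mu(\sigma)(t)+d\mu_s(\theta)\right)&&f([x])=\mu(s,t)\text{ on }\Omega\\
&=a(\sigma).&&\alpha\circ d\mu_s=0\qedhere
\end{align*}
\end{proof}
\end{lemma}

So a first order deformation which moves one point of $\Omega_s$ inside $P_s$ does the same to all other points, including those on other irreducible components of $C_s$. This lets us pass from the curve to its span.

\begin{lemma}\label{lemma span}
Let $F$ be one of the forms $F_i$, regarded as a symmetric $d$-linear form with $d=d_i$. Then for all $s\in S$
$$F(z_1,\dots,z_{d-1},w)=0\quad\text{for }z_1,\dots,z_{d-1}\in L_s\text{ and }w\in P_s.$$
In particular $\PP(L_s)\subset X$.
\begin{proof}
We write $x^r$ for $r$ copies of the argument $x$. For $1\leq k\leq d$ consider the statement
\begin{equation}\label{induction}
F\left(x^{d-k},z_1,\dots,z_{k-1},w\right)=0\quad\text{for all }(x,s,t)\in\Omega,\ z_j\in L_s,\ w\in P_s.\tag{$*_k$}
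\end{equation}
The statement $(*_1)$ says that $P_s\subset\ker dF_x$, which holds by Remark~\ref{remark P}. The lemma is $(*_d)$.

Assume \eqref{induction} for some $k<d$. Since $L_s\subset P_s$, the function
$$F\left(x^{d-k},x_1,\dots,x_k\right)$$
vanishes identically on the $(k+1)$-fold fibre product of $\Omega$ over $S$, which is smooth. Here $x,x_1,\dots,x_k$ denote the $\widehat X$-coordinates of the factors.

Fix a point of this fibre product over $s$ and a vector $w\in P_s$. As $\Omega\to\widehat X$ is smooth, $w$ lifts to a tangent vector of the first factor. Its image $\sigma\in T_sS$ satisfies $a(\sigma)=0$ by Lemma~\ref{lemma tangent}. As $\Omega\to S$ is smooth, $\sigma$ lifts to tangent vectors of the other factors. By Lemma~\ref{lemma tangent} again, their images $w_1,\dots,w_k$ in $V$ lie in $P_s$. Differentiating along the resulting tangent vector of the fibre product gives
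$$(d-k)F\left(x^{d-k-1},x_1,\dots,x_k,w\right)+\sum_{j=1}^kF\left(x^{d-k},x_1,\dots,x_{j-1},w_j,x_{j+1},\dots,x_k\right)=0.$$
Every term of the sum vanishes by \eqref{induction}, so the first term vanishes too. The $x_j$ range independently over a spanning set of $L_s$, and $(*_{k+1})$ follows by linearity.
\end{proof}
\end{lemma}

\begin{proposition}\label{proposition line}
For every $s\in S$ the space $\Lambda:=\PP(L_s)$ is a line, and $v:C_s\to\Lambda$ is an isomorphism.
\begin{proof}
By Lemma~\ref{lemma span} the restriction of $dF$ to $\Lambda\subset X$ factors through a surjection
$$(V/P_s)\otimes\OO_\Lambda\to\bigoplus_{i=1}^c\OO_\Lambda(d_i-1).$$
Its kernel $\mathcal N$ is a vector bundle of rank $q$ with determinant $\OO_\Lambda(-q)$.

For $\sigma\in T_sS$ let $\lambda_\sigma:L_s\to V/L_s\to V/P_s$ be the derivative of the family of subspaces $L_{s}$ in the direction $\sigma$. Explicitly, let $s(\epsilon)$ be an arc with tangent vector $\sigma$ and let $z(\epsilon)\in L_{s(\epsilon)}$. Then $\lambda_\sigma(z(0))$ is the class of $z'(0)$. By Lemma~\ref{lemma span} we have $F_i(z(\epsilon))=0$, and so $dF_{z}(\lambda_\sigma(z))=0$ for all $z\in L_s$. Thus $\lambda_\sigma$ defines a map $\OO_\Lambda(-1)\to\mathcal N$.

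Choose $\sigma_1,\dots,\sigma_q$ such that the $a(\sigma_j)$ form a basis of $A_s$, and consider
$$\lambda=(\lambda_{\sigma_1},\dots,\lambda_{\sigma_q}):\OO_\Lambda(-1)^{\oplus q}\to\mathcal N.$$
Let $(x,s,t)\in\Omega$. By Lemma~\ref{lemma tangent} the class $\lambda_{\sigma_j}(x)$ is represented by a vector $w_j\in\widehat T_x$ with $\beta_x(w_j)=a(\sigma_j)$. These vectors are linearly independent modulo $\ker\beta_x=P_s$. So $\det\lambda$ is a non-zero section of the trivial line bundle, and $\lambda$ is an isomorphism. We obtain an exact sequence
$$0\to\OO_\Lambda(-1)^{\oplus q}\to(V/P_s)\otimes\OO_\Lambda\to\bigoplus_{i=1}^c\OO_\Lambda(d_i-1)\to0.$$
The degree two part of the Chern character now gives
$$\Big(q+\sum_{i=1}^c(d_i-1)^2\Big)\,c_1\left(\OO_\Lambda(1)\right)^2=0.$$
Hence $\dim\Lambda\leq1$. As $\Lambda$ contains the curve $v(C_s)$, it is a line.

Every irreducible component of $C_s$ therefore maps onto $\Lambda$. Since $\mu_s$ is birational onto its image, a general point of $\Lambda$ has only one preimage in $X\times_Y\PP^1$. So the reduced curve $C_s$ is irreducible, and $v:C_s\to\Lambda$ is finite and birational. As $\Lambda$ is normal, $v$ is an isomorphism.
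\end{proof}
\end{proposition}

\begin{theorem}\label{theorem corank}
Assume $i_X\geq3$ and let $f:X\to Y$ be a non-trivial smooth image. Then every rational curve through a very general point of $Y$ has corank at most $q_X-1$. In particular
$$l(Y)\geq i_X+1.$$
\begin{proof}
By Lemmas~\ref{lemma very general} and~\ref{lemma bound} it suffices to rule out a covering family of corank $q_X$. Suppose that one exists, and take $u=\mu_s$ and $C=C_s\cong\Lambda$ as in Proposition~\ref{proposition line}. Let $e$ be the degree of $g:C\to\PP^1$. The relative dualizing sheaf of the finite flat map $f$ commutes with base change, so
$$R\cdot\Lambda=\deg v^*\omega_{X/Y}=\deg\omega_{C/\PP^1}=2e-2.$$
We compute
\begin{align*}
i_X-2&=-K_X\cdot\Lambda-2&&\Lambda\text{ is a line}\\
&=e\deg u-(2e-2)-2&&K_X=f^*K_Y+R\\
&=e(\deg u-2)\\
&\geq e(i_X-2).&&\text{Lemma~\ref{lemma degree}}
\end{align*}
As $i_X\geq3$, this forces $e=1$ and $R\cdot\Lambda=0$. Every non-zero effective divisor on $X$ is ample, so $R=0$. Then $f$ is an isomorphism by Lemma~\ref{lemma basic}, contrary to our assumption.

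For the last statement, apply Lemma~\ref{lemma degree} to a curve of degree $l(Y)$ through a very general point. Such a curve exists by Proposition~\ref{proposition minimal}.
\end{proof}
\end{theorem}

\begin{remark}
For a quadric we have $i_X=n$. So Theorems~\ref{theorem corank} and~\ref{theorem characterizations} recover the result of \cite{PS}.
\end{remark}

\section{Twisted Hodge numbers restrict maps onto quadrics}\label{section Hodge}

In this section we find all maps from a cubic, or from an intersection of two quadrics, onto a quadric of the same dimension $n\geq4$.

\subsection{Twisted Hodge Numbers of Complete Intersections}

\begin{definition}
The twisted Hodge numbers of a smooth projective variety $Z$ with an ample line bundle $\OO_Z(1)$ are
$$\h^{p,r}_k(Z):=\dim\HH^r\left(Z,\Omega^p_Z(k)\right).$$
\end{definition}

The next two lemmas are well known. For hypersurfaces all twisted Hodge numbers were computed by P. Br\"uckmann \cite{Br}. We need only $\h^{n-1,1}_k$ and include the short proofs.

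\begin{lemma}\label{lemma injective}
Let $\phi:Z\to Z'$ be a finite surjective morphism of smooth projective varieties with $\phi^*\OO_{Z'}(1)\cong\OO_Z(m)$. Then $\h^{p,r}_k(Z')\leq\h^{p,r}_{mk}(Z)$.
\begin{proof}
Let $0\neq\xi\in\HH^r(Z',\Omega^p_{Z'}(k))$. By Serre duality there is a class $\eta$ of complementary type and twist $-k$ with $\int_{Z'}\xi\wedge\eta\neq0$. Then
$$\int_Z\phi^*\xi\wedge\phi^*\eta=\deg\phi\cdot\int_{Z'}\xi\wedge\eta\neq0,$$
so $\phi^*\xi\neq0$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma cokernel}
Put $j=k-i_X$. Then $\HH^1(X,\Omega_X^{n-1}(k))$ is the cokernel of
$$dF:V\otimes\HH^0\left(X,\OO_X(j+1)\right)\to\bigoplus_{i=1}^c\HH^0\left(X,\OO_X(j+d_i)\right).$$
\begin{proof}
As $n\geq3$, line bundles on $X$ have no first or second cohomology. Therefore
\begin{align*}
\HH^1\left(X,\Omega^{n-1}_X(k)\right)&\cong\HH^1\left(X,T_X(j)\right)&&\Omega_X^{n-1}\cong T_X\otimes\omega_X\\
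&\cong\HH^1\big(X,\widehat T(j+1)\big)&&\text{by \eqref{Euler sequence}}\\
&\cong\mathrm{coker}(dF).&&\text{by \eqref{normal sequence}}\qedhere
\end{align*}
\end{proof}
\end{lemma}

\begin{corollary}\label{corollary numbers}
The following hold for $n\geq3$.
\begin{enumerate}
\item We have $\h^{n-1,1}_{n-2}(Q^n)=1$.
\item If $X$ is a cubic, then $\h^{n-1,1}_k(X)=0$ for $k>2n-2$.
\item If $X$ is an intersection of two quadrics, then $\h^{n-1,1}_k(X)=0$ for $k>n-1$.
\end{enumerate}
\begin{proof}
For a hypersurface $\{F=0\}$ of degree $d$, the cokernel in Lemma~\ref{lemma cokernel} is the piece of degree $j+d$ of the Jacobian ring $\CC[x_0,\dots,x_{n+1}]/(\partial_0F,\dots,\partial_{n+1}F)$. For the quadric and $k=n-2$ this is the piece of degree zero, which gives (1). For a cubic we have $j+d=k-n+4$. The partial derivatives form a regular sequence of $n+2$ quadrics, so the Jacobian ring vanishes in degrees above $n+2$. This gives (2).

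In case (3) we may take $F_1=\sum x_i^2$ and $F_2=\sum\kappa_ix_i^2$ with pairwise distinct $\kappa_i$, see \cite{Re}. The sum of the cokernels over all $j$ is the graded module over the coordinate ring of $X$ with two generators $e_1,e_2$ in degree $j=-2$ and relations $x_i(e_1+\kappa_ie_2)=0$. For $i\neq r$ the monomial $x_ix_r$ kills both $e_1+\kappa_ie_2$ and $e_1+\kappa_re_2$, hence the whole module. So does
$$x_i^3=x_iF_1-\sum_{r\neq i}x_ix_r^2.$$
Thus all cubic monomials act by zero, and the module vanishes for $j\geq1$. Since $i_X=n-1$, this gives (3).
\end{proof}
\end{corollary}

\subsection{Maps onto Quadrics}

\begin{proposition}\label{proposition cubic quadric}
A smooth cubic hypersurface $X$ of dimension $n\geq4$ admits no surjective morphism to $Q^n$.
\begin{proof}
Let $f$ be such a morphism, with $f^*\OO_{Q^n}(1)\cong\OO_X(m)$. By Lemma~\ref{lemma injective} and Corollary~\ref{corollary numbers} we have
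$$m(n-2)\leq2n-2,$$
and so $m\leq3$. The equation $2\deg f=3m^n$ shows that $m$ is even. Hence $m=2$.

The rest of the proof is the argument of \cite[\S3]{Sch}. The map $f$ is given by quadratic forms $\phi=(\phi_0,\dots,\phi_{n+1})$ on $V$. Their common zero locus in $\PP(V)$ is disjoint from $X$, and therefore finite. Let $F$ and $G$ be the equations of $X$ and $Q^n$. The quartic $G(\phi)$ vanishes on $X$, so
$$G(\phi)=\ell F$$
for a linear form $\ell$.

If $\ell=0$, let $\Pi$ be a hyperplane avoiding the common zeros. If $\ell\neq0$, let $\Pi=\{\ell=0\}$. In the second case there are no common zeros at all, because at such a point $G(\phi)$ would vanish to order at least two while $F$ does not vanish. In both cases $\phi$ defines a finite, hence surjective, morphism $\PP^n\cong\Pi\to Q^n$. By Bott's formula $\h^{n-1,1}_{2(n-2)}(\PP^n)=0$, which contradicts Lemma~\ref{lemma injective} and Corollary~\ref{corollary numbers}(1).
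\end{proof}
\end{proposition}

\begin{proposition}\label{proposition pencil quadric}
Let $X$ be a smooth intersection of two quadrics of dimension $n\geq4$. Up to automorphisms of $Q^n$, the surjective morphisms $X\to Q^n$ are the projections from the vertices of the $n+3$ singular quadrics containing $X$.
\begin{proof}
Let $f^*\OO_{Q^n}(1)\cong\OO_X(m)$. Lemma~\ref{lemma injective} and Corollary~\ref{corollary numbers} give $m(n-2)\leq n-1$, so $m=1$. Thus $f$ is given by $n+2$ linear forms. They are linearly independent, because $Q^n$ lies in no hyperplane. So $f$ is the projection from a point, and the cone over $Q^n$ with this vertex is a singular quadric containing $X$.

Conversely, in the diagonal form used above the singular quadrics containing $X$ are the $n+3$ quadrics $F_2-\kappa_iF_1$. Each is a cone over a smooth quadric, and its vertex is a coordinate point, which does not lie on $X$.
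\end{proof}
\end{proposition}

\section{Embedded cones of rational curves determine the image}\label{section cones}

It remains to identify the smooth images of length $n$. We first prove an embedding criterion for divisors in $Y$, and then apply it to a cone of minimal rational curves. We close by combining the result with \S\ref{section Hodge}.

\subsection{An Embedding Criterion for smooth Images}

\begin{lemma}\label{lemma W}
Let $f:X\to Y$ be a smooth image and $Z\subset X$ a non-zero effective divisor. Then $Z\times_YX$ is connected.
\begin{proof}
We first show that $W:=X\times_YX$ is connected. Fix $y\notin B$ and put $\Gamma=f^{-1}(y)$. The group $\pi_1(Y\setminus B,y)$ acts transitively on $\Gamma$. Since $Y$ is simply connected, this group is generated by meridians of $B$. A meridian $\delta$ follows a path to the boundary of a small disc that meets $B$ only in its centre, runs around the boundary and returns.

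Extend the path radially to the centre of the disc. For $x'\in\Gamma$, the lifts of the extended path starting at $x'$ and at $\delta x'$ have the same end point in $X$. So for every $x\in\Gamma$ the points $(x,x')$ and $(x,\delta x')$ lie in the same connected component of $W$. By transitivity one component contains all of $\{x\}\times\Gamma$. The first projection $p_1:W\to X$ is finite and flat, so every connected component of $W$ meets its fibre $\{x\}\times\Gamma$. Hence $W$ is connected.

Being finite and flat over $X$, the scheme $W$ is Cohen--Macaulay of pure dimension $n$. It is generically \'etale over $X$ and therefore reduced. The divisor $Z':=p_1^{-1}(Z)=Z\times_YX$ is ample, so $\HH^1(W,\OO_W(-kZ'))=0$ for $k\gg0$ by \cite[III.7.6]{Ha}. Then $\CC=\HH^0(W,\OO_W)$ surjects onto $\HH^0(\OO_{kZ'})$, and $Z'$ is connected.
\end{proof}
\end{lemma}

\begin{proposition}\label{proposition embedding}
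Assume $n\geq c+3$ and let $f:X\to Y$ be a smooth image. Let $\nu:D\to Y$ be an unramified morphism from an irreducible projective variety of dimension $n-1$, such that $D\times_YX$ is normal. Then $\nu$ is a closed embedding.
\begin{proof}
Let $Z$ be a connected component of $D\times_YX$. It is normal and hence irreducible. As it is finite and flat over $D$, it has dimension $n-1$ and surjects onto $D$. The morphism $Z\to X\subset\PP^{n+c}$ is unramified, and $2(n-1)>n+c$. So Theorem~\ref{theorem FH} identifies $Z$ with a prime divisor of $X$.

By Lemma~\ref{lemma W} the scheme $Z\times_YX$ is connected. It surjects onto $D\times_YX$, which is therefore connected and equal to $Z$. So the base change of $\nu$ along the faithfully flat morphism $f$ is a closed embedding, and the same holds for $\nu$.
\end{proof}
\end{proposition}

We can now formulate the main result of this section, whose proof occupies \S\ref{section proof}.

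\begin{theorem}\label{Main Theorem}
Assume $q_X=2$ and $n\geq c+3$, and let $f:X\to Y$ be a non-trivial smooth image. Then $Y\cong\PP^n$ or $Y\cong Q^n$.
\end{theorem}

\subsection{Proving Theorem~\ref{Main Theorem}}\label{section proof}

We keep the assumptions of the theorem, so that $n\geq4$ and $i_X=n-1\geq3$. By Theorem~\ref{theorem corank} we have $l(Y)\geq n$. If $l(Y)\geq n+1$, then $Y\cong\PP^n$ by Lemma~\ref{lemma very general} and Theorem~\ref{theorem characterizations}. So from now on we assume
$$l(Y)=n,$$
and we fix a very general point $y\in Y$. In particular $y\notin B$.

\begin{construction}
Let $\K$ be a connected component of the scheme $\K_y$ from Proposition~\ref{proposition minimal}, and let $M'\subset M_y$ be its preimage. Then $\K$ is a smooth projective variety of dimension $n-2$. It carries the $\PP^1$-bundle
$$\pi:U:=\left(M'\times\PP^1\right)/\Aut(\PP^1,0)\to\K.$$
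The point $0\in\PP^1$ defines a section $E\subset U$, which the evaluation $\varepsilon:U\to Y$ contracts to $y$. We denote the Stein factorization of $\varepsilon$ by
$$U\to D\xrightarrow{\nu}Y$$
and the image of $E$ by $o\in D$. The variety $D$ is normal, irreducible and projective.
\end{construction}

\begin{lemma}\label{lemma immersion}
The map $\varepsilon$ is unramified on $U\setminus E$. Sending a curve to its tangent direction at $0$ defines a closed embedding
$$\tau:\K\to\PP(T_yY)\cong\PP^{n-1}$$
with $\tau^*\OO(-1)\cong N_{E/U}$.
\begin{proof}
A curve $u\in M'$ has degree $n$, and its corank is at most one by Theorem~\ref{theorem corank}. By Lemma~\ref{lemma degree} it is standard of corank one. So $du$ maps $T_{\PP^1}$ isomorphically onto the summand $\OO(2)$, and $u$ is an immersion with
$$N_u\cong\OO(1)^{\oplus n-2}\oplus\OO.$$
In particular $\tau$ is a morphism, and $d\varepsilon$ identifies $N_{E/U}$ with $\tau^*\OO(-1)$.

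By Proposition~\ref{proposition minimal} a tangent vector of $\K$ at $[u]$ is a section of $N_u$ vanishing at $0$. It lies in the kernel of $d\tau$ if and only if it vanishes there to second order. Similarly, for $t\neq0$ the kernel of $d\varepsilon$ at the class of $(u,t)$ consists of the sections vanishing at both $0$ and $t$. Both kernels are zero, since $\HH^0(\PP^1,N_u(-2))=0$.

Finally $2(n-2)>n-1$, so the unramified map $\tau$ is a closed embedding by Theorem~\ref{theorem FH}.
\end{proof}
\end{lemma}

It follows that $E$ is the only connected component of a fibre of $\varepsilon$ that has positive dimension. Hence $U\setminus E\cong D\setminus\{o\}$, and as a topological space $D$ is the quotient $U/E$.

\begin{lemma}\label{lemma unramified}
The morphism $\nu:D\to Y$ is unramified.
\begin{proof}
By Lemma~\ref{lemma immersion} only the point $o$ has to be considered. By the theorem on formal functions
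$$\widehat\OO_{D,o}=\varprojlim_k\HH^0\left(U,\OO_U/\OO_U(-kE)\right).$$
Filter this ring by the order of vanishing along $E$. The filtration is separated, and its $k$-th graded piece is a subspace of
$$\HH^0\big(E,N_{E/U}^{-k}\big)=\HH^0\left(\K,\tau^*\OO(k)\right).$$
The homomorphism $\widehat\OO_{Y,y}\to\widehat\OO_{D,o}$ sends $\m_y^k$ into the $k$-th step. On graded pieces it induces the restriction map
$$\m_y^k/\m_y^{k+1}=\HH^0\left(\PP(T_yY),\OO(k)\right)\to\HH^0\left(\K,\tau^*\OO(k)\right).$$
This map is surjective, because $\tau$ embeds $\K$ as a hypersurface in $\PP^{n-1}$ and $n\geq4$. As $\widehat\OO_{Y,y}$ is complete, it surjects onto $\widehat\OO_{D,o}$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma normal}
The scheme $D\times_YX$ is normal.
\begin{proof}
Since $y\notin B$, the projection to the normal variety $D$ is \'etale at the points above $o$. It remains to see that $(U\setminus E)\times_YX$ is smooth.

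By Proposition~\ref{proposition minimal} the evaluation $M\times(\PP^1\setminus\{0\})\to Y$ is smooth. So
$$\left(M\times(\PP^1\setminus\{0\})\right)\times_YX$$
is smooth over $X$, and hence smooth. We apply generic smoothness to its map $(u,t,x)\mapsto u(0)$ to $Y$. As $y$ is very general, the fibre $\left(M_y\times(\PP^1\setminus\{0\})\right)\times_YX$ is smooth. The part of this fibre lying over $M'$ is a principal $\Aut(\PP^1,0)$-bundle over $(U\setminus E)\times_YX$, which is therefore smooth as well.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Main Theorem}]
By Lemmas~\ref{lemma unramified} and~\ref{lemma normal} we may apply Proposition~\ref{proposition embedding}, which identifies $D$ with a prime divisor of $Y$. This divisor is ample by Lemma~\ref{lemma basic}. So $Y\setminus D$ is a smooth affine variety of dimension $n\geq4$, and $\HH^3(Y,D;\Z)=0$ by the Lefschetz theorem \cite[\S3.1]{La04}. Hence the restriction
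$$\Pic(Y)=\HH^2(Y,\Z)\to\HH^2(D,\Z)$$
is surjective.

Consider the class
$$\xi:=[E]+\pi^*c_1\left(\tau^*\OO(1)\right)\in\HH^2(U,\Z).$$
It has degree one on the fibres of $\pi$. By Lemma~\ref{lemma immersion} it restricts to zero on $E$, so it comes from $\HH^2(U,E;\Z)=\HH^2(D,\Z)$. Therefore $\xi=\varepsilon^*c_1(H)$ for a divisor $H$ on $Y$.

Now $H$ has degree one on the curves in $M'$, so it is the ample generator of $\Pic(Y)\cong\Z$. Since $-K_Y$ has degree $n$ on these curves, we get $-K_Y=nH$. By Theorem~\ref{theorem characterizations} we conclude that $Y\cong Q^n$.
\end{proof}

\subsection{Application: Cubics and Intersections of two Quadrics}

The complete intersections with $q_X=2$ are the cubic hypersurfaces, for which $c=1$, and the intersections of two quadrics, for which $c=2$.

\begin{theorem}\label{theorem cubics}
Let $X\subset\PP^{n+1}$ be a smooth cubic hypersurface with $n\geq4$ and let $f:X\to Y$ be a non-trivial smooth image. Then $Y\cong\PP^n$.
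\begin{proof}
By Theorem~\ref{Main Theorem} the variety $Y$ is $\PP^n$ or $Q^n$. The quadric is excluded by Proposition~\ref{proposition cubic quadric}.
\end{proof}
\end{theorem}

\begin{theorem}\label{theorem pencils}
Let $X\subset\PP^{n+2}$ be a smooth complete intersection of two quadrics with $n\geq5$ and let $f:X\to Y$ be a non-trivial smooth image. Then either $Y\cong\PP^n$, or $Y\cong Q^n$ and $f$ is the projection from the vertex of one of the $n+3$ singular quadrics containing $X$.
\begin{proof}
Combine Theorem~\ref{Main Theorem} with Proposition~\ref{proposition pencil quadric}.
\end{proof}
\end{theorem}

\begin{example}
The projections in Theorem~\ref{theorem pencils} satisfy $l(Y)=n=i_X+1$, so the inequality of Theorem~\ref{theorem corank} is sharp.

Theorem~\ref{theorem cubics} fails if $Y$ is allowed a single singular point. On the smooth cubic
$$x_0^2x_1+x_1^3+\dots+x_{n+1}^3=0$$
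the involution $x_0\mapsto-x_0$ fixes a hyperplane section and the isolated point $(1:0:\dots:0)$. The quotient is singular at the image of this point and nowhere else.
\end{example}

\end{document}
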